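\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Oreg}{O_{\mathrm r}}
\newcommand{\Oell}{O_{\mathrm e}}

\title[Stochastic model reduction with rough coefficients]{Stochastic model reduction with rough coefficients:\\ sharp conditions for weak and strong convergence}
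\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much spatial regularity stochastic model reduction requires.
The resolved variables solve a differential equation driven, linearly and quadratically, by a fast infinite-dimensional Ornstein-Uhlenbeck process.
Assing, Flandoli and Pappalettera proved convergence to a Stratonovich equation when the noise coefficient has a Lipschitz derivative.
We show that, wherever the reduced equation is non-degenerate, a modulus of continuity $\rho$ with $\int_0^1\rho(r)^2r^{-2}dr<\infty$ is enough for convergence in law, and the drift may be discontinuous.
Without quadratic interaction, convergence holds in probability if also $\int_0^1r\rho(r)^{-2}dr=\infty$.
The first condition on $\rho$ is necessary in dimension $d\ge2$, and the second in dimension $d\ge3$.
The results extend to fully coupled climate equations.
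\end{abstract}

\maketitle

\section{Introduction}

This paper is about the regularity needed to replace a system with two time scales by a closed stochastic equation for its slow variables.
In the climate models of Majda, Timofeyev and Vanden-Eijnden \cite{MTV}, finitely many \emph{resolved} variables interact with fast \emph{unresolved} ones, whose self-interaction is modelled by damping and noise.
On the climate time scale, the basic system is
\begin{align}
\frac{dX^\eps_t}{dt}&=F(t,X^\eps_t)+\sigma(t,X^\eps_t)Y^\eps_t+\eps\beta(Y^\eps_t,Y^\eps_t),\qquad X^\eps_0=x_0\in\R^d,\label{eq:X}\\
\frac{dY^\eps_t}{dt}&=-\eps^{-2}Y^\eps_t+\eps^{-2}\dot W_t,\label{eq:Y}
\end{align}
where $W$ is a Wiener process in a Hilbert space and $\beta$ is bilinear, with $\beta(Y^\eps_t,Y^\eps_t)$ centred.

Assing, Flandoli and Pappalettera \cite[Theorem 2.2]{AFP} proved that, if $F$ and the derivative $D\sigma$ are locally Lipschitz in space, then $X^\eps$ converges in law to the solution of
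\begin{equation}\label{eq:red}
d\bar X_t=F(t,\bar X_t)\,dt+\sigma(t,\bar X_t)\circ dW_t+dU_t,\qquad\bar X_0=x_0.
\end{equation}
Here $U$ is a Wiener process created by $\beta$ and independent of $W$. For $\beta=0$ they obtained convergence in probability.

Coefficients involving thresholds or fractional powers are excluded by these assumptions.
On the other hand, the noise in \eqref{eq:red} is often non-degenerate, possibly thanks to $U$ alone, and non-degenerate It\^o equations need no differentiability.
We find exactly which moduli of continuity $\rho$ of $\sigma(t,\cdot)$ guarantee each of the two convergences in this situation.
Convergence in law holds if
\begin{equation}\label{Y}\tag{Y}
\int_0^1\frac{\rho(r)^2}{r^2}\,dr<\infty,
\end{equation}
and, for $\beta=0$, convergence in probability holds if in addition
\begin{equation}\label{O}\tag{O}
\int_0^1\frac{r}{\rho(r)^2}\,dr=\infty.
\end{equation}
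Condition \eqref{Y} covers all H\"older exponents above $1/2$, and covers $\rho(r)\sim\sqrt r\,|\log r|^{-\gamma}$ exactly when $\gamma>1/2$.
Condition \eqref{O} covers $\rho(r)\sim r|\log r|^\gamma$ exactly when $\gamma\le1/2$.
In time, $\sigma$ only has to be continuous, and $F$ only has to be locally bounded and continuous almost everywhere.
The assumptions of \cite{AFP} are kept only near points where the noise degenerates, so their theorem is a special case of ours.
No coefficient is mollified: equation \eqref{eq:X} may have many solutions, and all of them converge.

For every modulus violating \eqref{Y} we construct, when $d\ge2$, a bounded uniformly elliptic coefficient for which $X^\eps$ is not tight.
For every modulus violating \eqref{O} we construct, when $d\ge3$, one for which weak convergence holds and strong convergence fails.
We do not decide necessity in the remaining low dimensions, and we give no rates.

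Later work on model reduction has mainly moved towards the equations of fluid dynamics, where the noise coefficient is linear in the resolved variable, see \cite{FP,DP}.
General diffusion approximation results, whether based on rough paths \cite{KM} or on Poisson equations \cite{RX}, differentiate the singular term with respect to the slow variable.
The closest theorem of Wong-Zakai type \cite{WZ} we know is due to Ling, Riedel and Scheutzow \cite{LRS}.
It allows unbounded drifts in $L^p$, which we do not, but it needs $\sigma\in C^2_b$ and a drift that is mollified much more coarsely than the noise.

Under \eqref{Y} the Stratonovich correction is only a distribution.
Equations with distributional drift of regularity above $-1/2$ are well understood \cite{BC,FIR,ZZ}, and Stratonovich integrals of irregular functions of Gaussian processes are studied in \cite{FoPr,MP}.
Our difficulty lies before the limit.
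The process $X^\eps$ has no Brownian noise of its own, and mollifying $\sigma$ at scale $r$ changes its velocity by about $\rho(r)/\eps$, which is large even for $r=\eps$.
The main step is an estimate, uniform in $\eps$, for integrals of rough functions of $X^\eps$ against the coloured noise. Below the scale $\eps$ it relies on hypoellipticity.

Several tools are borrowed. Freezing coefficients over short intervals follows \cite{FoPri,DR}, and our dyadic martingale decomposition is the one behind L\^e's stochastic sewing lemma \cite{Le}.
Uniqueness uses Zvonkin's transformation \cite{Zv}, a semigroup commutator in the spirit of \cite{OW}, and maximal functions as in \cite{Zh}.
Condition \eqref{O} is that of Watanabe and Yamada \cite{WY} for multidimensional It\^o equations.
The counterexamples use Young's lacunary series \cite{Yo}, snowflake embeddings as in \cite{As}, and the splitting of trajectories known from rough Brownian flows \cite{LJR}.
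For pathwise non-uniqueness caused by a distributional drift instead, see \cite{HR}.

The paper is organized as follows.
Section~\ref{sec:not} states the results.
Section~\ref{sec:est} proves the uniform estimate.
Sections~\ref{sec:weak} and~\ref{sec:strong} deal with weak and strong convergence, and Section~\ref{sec:sharp} contains the counterexamples.
In Section~\ref{sec:clim} we treat coupled climate equations, including the three terms left out in \cite[Section 5]{AFP}.

\section{Notation and main results}\label{sec:not}

Let $H$ be a real separable Hilbert space, and let $W$ be an $(\cF_t)$-Wiener process in $H$ with trace class covariance $Q$.
Fix an orthonormal basis with $Q\mathbf f_m=q_m\mathbf f_m$.
For $\eps\in(0,1)$, let $Y^\eps$ be the stationary adapted solution of \eqref{eq:Y}, and put $Z=\eps Y^\eps$. Thus
\[
dZ_t=-\eps^{-2}Z_t\,dt+\eps^{-1}dW_t,\qquad Z_t\sim\mathcal N(0,Q/2).
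\]
Only the symmetric part of $\beta$ enters \eqref{eq:X}, so we take $\beta$ symmetric. The covariance of $U$ is
\[
\Sigma=\frac12\sum_{l,m}q_lq_m\,\beta(\mathbf f_l,\mathbf f_m)\otimes\beta(\mathbf f_l,\mathbf f_m).
\]
To treat both noises at once, set $\cH=H\oplus\R^d$, $\bQ=Q\oplus\Sigma$, $\bW=(W,U)$, and
\[
N(z)=(z,\beta(z,z)),\qquad\bW^\eps_t=\frac1\eps\int_0^tN(Z_s)\,ds,\qquad
S=(\sigma,\mathrm{Id})\in\mathcal L(\cH,\R^d),\qquad a=S\bQ S^*=\sigma Q\sigma^*+\Sigma.
\]

A \emph{modulus} is a continuous, concave, non-decreasing function $\rho\not\equiv0$ on $[0,\infty)$ with $\rho(0)=0$.
We write $[g]_\rho=\sup_t\sup_{x\ne y}|g(t,x)-g(t,y)|/\rho(|x-y|)$.
Operators carry the operator norm, and $\|\cdot\|_p$, for finite $p$, is the norm of $L^p(\Omega)$.
We assume the following.
\begin{itemize}
\item[(\textbf{H1})] $F$ is Borel and locally bounded, $\sigma:[0,T]\times\R^d\to\mathcal L(H,\R^d)$ is continuous, and $[0,T]\times\R^d$ is the union of two relatively open sets $\Oreg$ and $\Oell$, either of which may be empty.
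\item[(\textbf{H2})] On $\Oreg$, $F$ is continuous, $\sigma$ is $C^1$, and $F$ and $D\sigma$ are Lipschitz in $x$, locally uniformly.
\item[(\textbf{H3})] On $\Oell$, $a$ is invertible and $F$ is continuous at almost every point. Each point of $\Oell$ has a neighbourhood on which $[\sigma]_\rho$ is finite, where $\rho$ is a modulus satisfying \eqref{Y}.
\item[(\textbf{H4})] $\beta:H\times H\to\R^d$ is continuous and bilinear, and $\sum_mq_m\beta(\mathbf f_m,\mathbf f_m)=0$.
\end{itemize}

A solution of \eqref{eq:X} is an adapted process, defined up to a possible explosion time, with
\begin{equation}\label{eq:sol}
dX^\eps_t=f^\eps_t\,dt+S(t,X^\eps_t)\,d\bW^\eps_t,\qquad
f^\eps_t\in\bigcap_{r>0}\overline{\mathrm{conv}}\,F\big(B_r(t,X^\eps_t)\big).
\end{equation}
This is Krasovskii's notion, and it means $f^\eps_t=F(t,X^\eps_t)$ wherever $F$ is continuous.
The stochastic basis may depend on $\eps$, which admits the weak solutions produced by Peano's compactness argument.

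Next, we give a meaning to \eqref{eq:red}. Let $X$ be continuous and adapted, and let $\bW$ be a $\bQ$-Wiener process for the same filtration.
For $g\in C^1_c([0,T]\times\R^d,\cH)$, define
\begin{equation}\label{eq:I}
\cC g=\frac12\sum_{j=1}^d(S\bQ\,\partial_jg)^j,\qquad
I_t(g)=\int_0^t\langle g(s,X_s),d\bW_s\rangle+\int_0^t\cC g(s,X_s)\,ds.
\end{equation}
This is the usual formula for the Stratonovich integral, and it involves no derivative of $\sigma$.
Let $\cY$ be the space of continuous $\cH$-valued $g$ with compact support in $\Oell$ such that $[g]_{\rho'}<\infty$ for some modulus $\rho'$ satisfying \eqref{Y}.
Convergence in $\cY$ means uniform convergence, with supports in one compact subset of $\Oell$ and with $[g_n]_{\rho'}$ bounded for one such $\rho'$.

\begin{defn}\label{def}
The pair $(X,\bW)$ is a \emph{solution with drift $f$}, where $f$ is a progressively measurable process, if $X_0=x_0$ and the following hold.
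\begin{itemize}
\item[(a)] $I(g_n)\to0$, uniformly in probability, whenever $g_n\in C^1_c$ tends to zero in $\cY$.
By mollification, $I$ then extends to a sequentially continuous linear map on $\cY$, still given by \eqref{eq:I} when $\nabla g$ is continuous.
\item[(b)] For every smooth $\varphi$ with compact support in $\Oreg$ or in $\Oell$,
\[
\varphi(t,X_t)=\varphi(0,x_0)+\int_0^t(\partial_s\varphi+f_s\cdot\nabla\varphi)(s,X_s)\,ds+I_t(S^*\nabla\varphi).
\]
\end{itemize}
It \emph{solves \eqref{eq:red}} if $f_t=F(t,X_t)$.
A solution up to $\tau_R=\inf\{t:|X_t|\ge R\}$ is defined by stopping the processes in (a) and (b) at $\tau_R$.
\end{defn}

Where $\sigma$ is $C^1$, (b) is the classical Stratonovich equation. We can now state our main result.

\begin{thm}\label{thm:main}
Assume (H1)-(H4). For every $R>|x_0|$, equation \eqref{eq:red} has a solution up to $\tau_R$, and the law of $(\bar X_{\cdot\wedge\tau_R},\bW)$ is unique.
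Suppose there is no explosion, that is, $\PP\{\tau_R\le T\}\to0$ as $R\to\infty$.
Then \eqref{eq:red} has a solution on $[0,T]$, and the following hold for any solutions $X^\eps$ of \eqref{eq:X}, as $\eps\downarrow0$.

(i) The probability that $X^\eps$ explodes by time $T$ tends to zero, and $(X^\eps,\bW^\eps)$ converges in law to $(\bar X,\bW)$ in the uniform topology.

(ii) If $\Sigma=0$ and $\rho$ also satisfies \eqref{O}, then $\bar X=\Psi(W)$ for a measurable map $\Psi$, and
\begin{equation}\label{eq:strong}
\sup_{t\le T}|X^\eps_t-\Psi(W)_t|\to0\quad\text{in probability}.
\end{equation}

(iii) If $\Sigma\ne0$, then \eqref{eq:strong} holds for no measurable $\Psi$.
\end{thm}

The next theorem shows that neither integral condition can be relaxed.

\begin{thm}\label{thm:sharp}
Let $Q$ have infinite rank, let $F=0$ and $\beta=0$, and let $\rho$ be a modulus.
In each case below there is a periodic, time-independent $\sigma$, with $[\sigma]_\rho<\infty$ and $a$ uniformly elliptic, which has the stated property.

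(i) If $d\ge2$ and \eqref{Y} fails, then $|X^{\eps_n}_T|\to\infty$ in probability along a sequence $\eps_n\downarrow0$, for every choice of solutions.

(ii) If $d\ge3$ and \eqref{O} fails, then $X^\eps$ converges in law, but \eqref{eq:strong} holds for no measurable $\Psi$.
\end{thm}

\begin{rmk}\label{rmk}
(i) Taking $\Oell=\emptyset$ recovers \cite[Theorem 2.2]{AFP}. If $\Sigma$ is invertible, no non-degeneracy of $\sigma$ is needed.

(ii) There is no explosion if $F$, $\sigma$, $a^{-1}$ are bounded, $\sigma$ is uniformly continuous, and $[\sigma]_\rho<\infty$ globally. This is shown at the end of Section~\ref{sec:weak}.

(iii) We prove Theorem~\ref{thm:main} with an extra adapted term $e^\eps_t$ added to the drift in \eqref{eq:sol}.
Writing $\tau^\eps_R$ for the exit times of $X^\eps$, we require, for all $R$ and $p$, that
\begin{equation}\label{eq:negl}
\limsup_{\eps\to0}\,\sup_{t\le T}\|e^\eps_t1_{t<\tau^\eps_R}\|_p<\infty,\qquad
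\sup_{t\le T}\Big|\int_0^{t\wedge\tau^\eps_R}e^\eps_s\,ds\Big|\to0\quad\text{in probability}.
\end{equation}
This will be used in Section~\ref{sec:clim}.
\end{rmk}

\section{A priori estimates}\label{sec:est}

First, we localize, so that $S$ is close to a constant.
Second, we show that the equation with frozen coefficient has a smoothing effect.
Third, we compare $X^\eps$ with frozen equations on dyadic time scales.
In this section we may restrict $H$ to the closure of the range of $Q$, where $Z$ lives, and so assume that $Q$ is injective.

\subsection{Localization}\label{ss:loc}

\begin{lem}\label{lem:omega}
If $\rho$ satisfies \eqref{Y}, there is a modulus $\omega$ satisfying \eqref{Y} such that $\rho=o(\omega)$ at zero, $\omega(r)\le C\sqrt r$, $r^{-1/4}\omega(r)$ is non-decreasing, and $r^{-3/4}\omega(r)$ is non-increasing.
\end{lem}

\begin{proof}
The numbers $c_j=2^{j/2}\rho(2^{-j})$, $j\ge0$, are square summable. Choose square summable $c'_j>0$ with $c_j/c'_j\to0$, and put
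$\omega(r)=\sqrt r\sum_jc'_j\min\{2^jr,(2^jr)^{-1}\}^{1/4}$.
Each summand has the form $\min\{Ar^{3/4},Br^{1/4}\}$, and \eqref{Y} follows from Young's convolution inequality.
\end{proof}

Fix such an $\omega$. A uniformly continuous coefficient $S=(\sigma,\mathrm{Id})$ on $J\times\R^d$, with $J$ an interval, is called \emph{flat} if
\[
[S]_\omega\le L,\qquad\|S-S_0\|_\infty\le\kappa,\qquad|J|\le\theta_0.
\]
Here $S_0=(\sigma_0,\mathrm{Id})$ is constant, $a_0=S_0\bQ S_0^*$ is invertible, and $\kappa,\theta_0\le1$ are as small as the proofs below require.
Constants hidden in $\lesssim$ may depend on $d,Q,\beta,\omega,L,\|S_0\|,\|a_0^{-1}\|$ and on bounds for drifts, but not on $\eps,\kappa,\theta_0$.
Near any point of $\Oell$, our coefficient agrees with a flat one: compose it with the nearest point projection onto a small ball.
Shrinking the ball does not increase $L$.

For a coefficient $S$, an \emph{$S$-process} is an adapted process with
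\[
dX_t=f_t\,dt+S(t,X_t)\,d\bW^\eps_t,
\]
where every moment of $f_t$ is bounded uniformly in $t$ and $\eps$.
If $S$ is bounded and uniformly continuous, an $S$-process given up to a stopping time can always be continued.
Indeed, take $S'$ Lipschitz in $x$ with $\|S'-S\|_\infty\le\eps$, and solve $dX=S'(t,X)\,d\bW^\eps$. The resulting drift is bounded by $|N(Z_t)|$.

\subsection{The frozen equation}

Below, $w(z)$ stands for a bound $C(1+|z|)^m$ which may change from line to line.
For the moment let $\eps=1$ and $Z_0=z$. For $\tau>0$ and a continuous deterministic $\varsigma$ with $\|\varsigma-\sigma_0\|_\infty\le\kappa$, put
\[
\xi=\int_0^\tau\big(\varsigma_rZ_r+\beta(Z_r,Z_r)\big)dr,\qquad\delta=\tau^2\wedge\sqrt\tau.
\]
Write $W=Q^{1/2}B$ with $B$ cylindrical, and let $D$ be the Malliavin derivative with respect to $B$, with values in $L^2([0,\tau],H)$.
For $k\in\R^d$, let $\beta_k$ be the self-adjoint operator of the form $k\cdot\beta$. Then
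\begin{equation}\label{eq:Dxi}
D_s(k\cdot\xi)=\int_s^\tau e^{-(r-s)}Q^{1/2}(\varsigma_r^*k+2\beta_kZ_r)\,dr.
\end{equation}
The second derivative is deterministic, with kernel bounded in Hilbert-Schmidt norm by $C(\tau\wedge1)e^{-|s-s'|}$.
Also, $\E N(Z_\tau)=(e^{-\tau}z,e^{-2\tau}\beta(z,z))$ by (H4). Using the Gaussian Poincar\'e inequality for the last bound, we get
\begin{equation}\label{eq:basic}
\|D^2\xi\|\lesssim\delta,\qquad|\E N(Z_\tau)|\le w(z)e^{-\tau},\qquad\|D_s\xi\|_p\le w(z),\qquad\|\xi\|_p\le w(z)(\tau\wedge\sqrt\tau).
\end{equation}

\begin{lem}\label{lem:mall}
Let $\lambda=\inf_{|k|=1}\|D(k\cdot\xi)\|$. For every $p$, $\|\delta/\lambda\|_p\le w(z)$, uniformly in $\tau$ and $\varsigma$.
\end{lem}

\begin{proof}
Fix a unit vector $k$ and an integer $m\ge1$, and write $\zeta=D(k\cdot\xi)$. We first show that, for small $\eta$,
\begin{equation}\label{eq:small}
\PP\{\|\zeta\|\le\eta\delta\}\le w(z)\eta^m.
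\end{equation}
Let $\nu=\|Q^{1/2}\beta_kQ^{1/2}\|$. The operators $\beta_k$ range over a finite-dimensional space and $Q$ is injective, so $\|\beta_k\|\lesssim\nu$ and $k\cdot\Sigma k\lesssim\nu^2$.
Since $a_0$ is invertible, there is $c>0$ such that $\nu\le c$ implies $|Q^{1/2}\sigma_0^*k|\ge2c$. We require $\kappa\|Q^{1/2}\|\le c$.

Divide $[0,\tau]$ into $n=4m\lceil\tau\rceil$ intervals of length $\theta$, so that $n\theta^4\asymp\delta^2$.
Let $\varphi_i$ be a fixed smooth probability density, compactly supported in $(0,1)$, rescaled to the $i$th interval. For a unit vector $e\in H$, \eqref{eq:Dxi} gives
\[
\Gamma_i:=\int\varphi_i(r)\langle Q^{1/2}(\varsigma_r^*k+2\beta_kZ_r),e\rangle\,dr=\int(\varphi_i+\varphi_i')(r)\langle\zeta_r,e\rangle\,dr.
\]
Hence $\sum_i\Gamma_i^2\lesssim\theta^{-3}\|\zeta\|^2$. On the event in \eqref{eq:small}, at least $n/2$ indices therefore satisfy $|\Gamma_i|\le C\eta\sqrt\theta$.

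If $\nu\ge\sqrt\eta$, choose $e$ with $|Q^{1/2}\beta_kQ^{1/2}e|\ge\nu/2$.
Given the noise before the $i$th interval, $\Gamma_i$ is Gaussian with variance $\gtrsim\nu^2\theta$.
So the event has probability at most $2^n(C\sqrt\eta)^{n/2}\lesssim\eta^m$.

If $\nu<\sqrt\eta$, choose $e$ in the direction of $Q^{1/2}\sigma_0^*k$. Then $\Gamma_i\ge c-C\sqrt\eta\int\varphi_i|Z|$.
The event forces $\tau^{-1}\int_0^\tau|Z_r|dr\gtrsim\eta^{-1/2}$, and Markov's inequality completes the proof of \eqref{eq:small}.

To pass to the infimum over $k$, write $\delta^{-1}D(k\cdot\xi)=A_0k+A_1k$, with $A_0$ deterministic and $A_1$ centred Gaussian.
By the bound on $D^2\xi$, all moments of $\|A_1\|$ are bounded.
Suppose that $\|A_1\|\le1/\eta$ and $\lambda\le\eta\delta$. A minimizing $k$ then satisfies $|k|_*:=|k|+\|A_0k\|\le3/\eta$.
The deterministic set of unit vectors with this property has an $\eta^2$-net for $|\cdot|_*$ with at most $C\eta^{-3d}$ points.
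One of these points $k'$ satisfies $\|(A_0+A_1)k'\|\le3\eta$.
Thus $\PP\{\lambda\le\eta\delta\}\le w(z)\eta^{m-3d}$, and $m$ is arbitrary.
\end{proof}

Let $A$ be the map $k\mapsto D(k\cdot\xi)$ and let $A^+=A(A^*A)^{-1}$, so that $\|A^+\|=1/\lambda$ and $\Pi=A^+A^*$ is an orthogonal projection.
The derivatives of $A^+$ and $\Pi$ with respect to $A$, in a direction $E$, are
\[
(1-\Pi)E(A^+)^*A^+-A^+E^*A^+\qquad\text{and}\qquad(1-\Pi)E(A^+)^*+A^+E^*(1-\Pi).
\]
Since $D^3\xi=0$, it follows that $\|D^nA^+\|\lesssim\delta^n\lambda^{-n-1}$ for $n\le2$.
We use the integration by parts formula $\E\langle\partial_i\phi(\xi),\Theta\rangle=\E\langle\phi(\xi),D^*(\Theta\otimes A^+\mathbf e_i)\rangle$.
Together with Meyer's inequalities and hypercontractivity (see \cite[Sections 1.4, 1.5, 2.1]{Nu}), it yields
\begin{equation}\label{eq:ibp}
|\E\langle\partial^\alpha\phi(\xi),\Theta\rangle|\le w(z)\,\delta^{-|\alpha|}\|\phi(\xi)\|_2\|\Theta\|_2,\qquad|\alpha|\le2,
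\end{equation}
for $\phi\in C^\infty_b(\R^d,\cH)$ and $\cH$-valued $\Theta$ in the Wiener chaoses of order at most four.

We return to general $\eps$. The typical displacement in time $h$ is
\[
\ell=\ell(h)=\min\{h/\eps,\sqrt h\}.
\]
For a bounded $g:\R^d\to\cH$ with $[g]_\omega\le1$, and $\varsigma$ as above, define
\[
G_h(y,\varsigma,z)=\frac1\eps\,\E\Big[\Big\langle g\Big(y+\int_0^h(\varsigma_r,\mathrm{Id})\,d\bW^\eps_r\Big),N(Z_h)\Big\rangle\,\Big|\,Z_0=z\Big].
\]

\begin{lem}\label{lem:G}
With $\tau=h/\eps^2$,
\begin{align}
|G_h(y,\varsigma,z)|&\le w(z)\big(\eps^{-1}e^{-\tau}|g(y)|+\ell\,\omega(\ell)/h\big),\label{eq:G0}\\
|G_h(y,\varsigma,z)-G_h(y',\varsigma',z)|&\lesssim\frac{\omega(\ell)}{\ell^2}\Big(\big(1+e^{-\tau/2}w(z)\big)|y-y'|+w(z)\,\ell\,\|\varsigma-\varsigma'\|_\infty\Big).\label{eq:G1}
\end{align}
\end{lem}

\begin{proof}
By mollification we may take $g$ smooth. After rescaling time, the argument of $g$ is $y+\eps\xi$, with $\xi$ as above.
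Put $\phi=g(y+\eps\,\cdot)-g(y)$. By \eqref{eq:basic} and concavity, $\|\phi(\xi)\|_2\le w(z)\omega(\ell)$.
Let $\dot\xi=\int_0^\tau\dot\varsigma_rZ_rdr$, where $\|\dot\varsigma\|_\infty\le1$. It obeys the last two bounds in \eqref{eq:basic}.
In the rescaled time, we must estimate
\[
T_0=\E\langle\phi(\xi),N(Z_\tau)\rangle,\qquad T_1=\E\langle\partial_i\phi(\xi),N(Z_\tau)\rangle,\qquad T_2=\E\,\dot\xi^i\langle\partial_i\phi(\xi),N(Z_\tau)\rangle.
\]
Indeed, $\eps G_h=\langle g(y),\E N(Z_\tau)\rangle+T_0$ and $\partial_{y_i}G_h=\eps^{-2}T_1$, while the derivative in the direction $\dot\varsigma$ is the sum over $i$ of $\eps^{-1}T_2$.

For $\tau\le1$, \eqref{eq:ibp} bounds $T_0,T_1,T_2$ by $w(z)\omega(\ell)$ times $1,\tau^{-2},\tau^{-1}$, respectively.

For $\tau>1$, the Clark-Ocone formula gives $N(Z_\tau)=\E N(Z_\tau)+\int_0^\tau K_s\,dB_s$, where $K_s$ is affine in $Z_s$ and $\|K_s\|_p\le w(z)e^{-(\tau-s)}$.
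Write $K[\Xi]=\int_0^\tau K_sD_s\Xi\,ds$. Then $K[1]=0$, and the moments of $K[\xi^j]$ and $K[\dot\xi^j]$ are bounded by $w(z)$. By duality,
\[
\E\,\Xi\langle\psi(\xi),N(Z_\tau)\rangle=\E\big\langle\psi(\xi),\Xi\,\E N(Z_\tau)+K[\Xi]\big\rangle+\sum_j\E\big\langle\partial_j\psi(\xi),\Xi K[\xi^j]\big\rangle.
\]
Take $\psi\in\{\phi,\partial_i\phi\}$ and $\Xi\in\{1,\dot\xi^i\}$, and apply \eqref{eq:ibp}.
This bounds $T_0,T_1,T_2$ by $w(z)\omega(\ell)$ times $\tau^{-1/2},\tau^{-1},\tau^{-1/2}$, respectively.

As $\ell=\eps(\tau\wedge\sqrt\tau)$, we have proved \eqref{eq:G0}, and \eqref{eq:G1} with $w(z)$ in front of $|y-y'|$.
To improve this factor, use the Markov property at time $h/2$, apply the gradient bound to $G_{h/2}$, and note that $\E[w(Z_{h/2})\mid Z_0=z]\lesssim1+e^{-\tau/2}w(z)$.
\end{proof}

\subsection{Discretization}

For an $S$-process $X$, write $I^\eps_t(g)=\int^t\langle g(r,X_r),d\bW^\eps_r\rangle$. The following estimate is the core of the paper.

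\begin{prop}\label{prop:key}
Let $S$ be flat on $J$, and let $X$ be an $S$-process. For every bounded continuous $g:J\times\R^d\to\cH$, and $s<t$ in $J$,
\[
\|I^\eps_t(g)-I^\eps_s(g)\|_4\lesssim(\|g\|_\infty+[g]_\omega)\sqrt{t-s}.
\]
\end{prop}

\begin{proof}
Let $X^s_t=X_s+\int_s^tS(r,X_s)\,d\bW^\eps_r$ be the frozen process, and write $h=t-s$, $\ell=\ell(h)$. Direct bounds on the velocities give, for all $p$,
\begin{equation}\label{eq:crude}
\|X_t-X_s\|_p\lesssim h/\eps,\qquad\|X_t-X^s_t\|_p\lesssim h+(h/\eps)\,\omega(h/\eps).
\end{equation}
Put $h_*=\eps^{7/3}$. Since $\omega(r)\gtrsim r^{3/4}$ on $[0,1]$, we have $h\lesssim\ell\omega(\ell)$ for $h\ge h_*$. Hence
\begin{equation}\label{eq:crude2}
\|X_t-X^s_t\|_p\lesssim(1+h/\eps^2)\,\ell\,\omega(\ell),\qquad h\ge h_*.
\end{equation}
Let $\Lambda\ge1$ be the smallest constant such that $\|X_t-X^s_t\|_4\le\Lambda\ell\omega(\ell)$ whenever $h\ge h_*$.
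It is finite by \eqref{eq:crude2}, and we will bound it uniformly in $\eps$.

By \eqref{eq:basic} and \eqref{eq:crude}, $\|X_t-X_s\|_4\lesssim(1+\Lambda\theta_0^{1/4})\ell$ for all $h$.
Using $\omega(x)\le\omega(\ell)(1+(x/\ell)^{3/4})$ and H\"older's inequality, we obtain
\begin{equation}\label{eq:om}
\|w(Z_t)\,\omega(|X_t-X_s|)\|_4\lesssim(1+\Lambda\theta_0^{1/4})\,\omega(\ell).
\end{equation}

\emph{Step 1: conditional expectations.}
Assume $[g]_\omega\le1$, and allow $g$ to depend on $X_s$ as a parameter. Put
\[
\psi_r=\eps^{-1}\langle g(r,X_r),N(Z_r)\rangle,\qquad\gamma=\sup_{s\le u\le r\le t}\|w(Z_u)g(r,X_u)\|_4.
\]
Let $\psi^u_r$ be $\psi_r$ with $X^u_r$ in place of $X_r$, and write $\E_u=\E[\,\cdot\mid\cF_u]$.
For $s\le u<r\le t$, set $h_n=2^{-n}(r-u)$, $u_n=r-h_n$ and $\ell_n=\ell(h_n)$. By the Markov property of $Z$,
\[
\E_{u_n}[\psi^{u_n}_r-\psi^{u_{n-1}}_r]
=G_{h_n}\big(X_{u_n},\sigma(u_n+\cdot,X_{u_n}),Z_{u_n}\big)-G_{h_n}\big(X^{u_{n-1}}_{u_n},\sigma(u_n+\cdot,X_{u_{n-1}}),Z_{u_n}\big),
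\]
where $G$ is built from $g(r,\cdot)$. Suppose $h_n\ge h_*$, and apply \eqref{eq:G1}.
We use the definition of $\Lambda$ for the term without weight, \eqref{eq:crude2} for the exponentially damped term, and \eqref{eq:om} for the last term. This gives
\[
\|\E_u[\psi^{u_n}_r-\psi^{u_{n-1}}_r]\|_4\lesssim\Lambda\,\omega(\ell_n)^2/\ell_n.
\]
As $\ell_{n-1}/\ell_n\in[\sqrt2,2]$, the sum over $n$ is $\lesssim\Lambda$, precisely by \eqref{Y}.
Stop at the first $n\ge0$ with $h_n<2h_*$. There, \eqref{eq:crude} and $\omega(x)\lesssim\sqrt x$ give
\[
\|\psi_r-\psi^{u_n}_r\|_4\lesssim\eps^{-1}\big(h_*+(h_*/\eps)^{3/2}\big)^{1/2}\lesssim1.
\]
Finally, $\E_u\psi^u_r$ is bounded by \eqref{eq:G0}. Integrating in $r$, we find, for $[u,u+k]\subset[s,t]$,
\[
\Big\|\E_u\int_u^{u+k}\psi_r\,dr\Big\|_4\lesssim m(k):=\gamma\min\{k/\eps,\eps\}+\ell(k)\,\omega(\ell(k))+\Lambda k.
\]

\emph{Step 2: martingale decomposition.}
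Let $A_n$ be the sum of $\E_u\int_u^{u'}\psi_r\,dr$ over the $2^n$ dyadic subintervals $[u,u']$ of $[s,t]$.
Then $A_n\to\int_s^t\psi_r\,dr$ in $L^4$, because $\psi$ is adapted and continuous in $L^4$.
Moreover, $A_{n+1}-A_n$ is a sum of $2^n$ martingale differences, each of norm $\lesssim m(2^{-n}h)$. By the Burkholder-Davis-Gundy inequality,
\begin{equation}\label{eq:sew}
\Big\|\int_s^t\psi_r\,dr\Big\|_4\lesssim\sum_{n\ge0}2^{n/2}m(2^{-n}h)\lesssim\gamma\ell+\ell\,\omega(\ell)+\Lambda h.
\end{equation}
For the middle term we used $\ell(2^{-n}h)\le2^{-n/2}\ell$ and $\omega(2^{-n/2}\ell)\le2^{-n/8}\omega(\ell)$.

\emph{Step 3: the bound on $\Lambda$.}
Apply \eqref{eq:sew} to the rows of $S(r,x)-S(r,X_s)$, bounding $\gamma$ by \eqref{eq:om}.
For $h\ge\eps^2$ we have $h\lesssim\theta_0^{1/8}\ell\omega(\ell)$, and so $\|X_t-X^s_t\|_4\lesssim(1+\Lambda\theta_0^{1/8})\ell\omega(\ell)$.
For $h_*\le h\le\eps^2$ the same follows from \eqref{eq:crude2}.
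Thus $\Lambda\lesssim1+\Lambda\theta_0^{1/8}$, which gives $\Lambda\lesssim1$ for small $\theta_0$. Now \eqref{eq:sew} proves the claim.
\end{proof}

For smooth integrands we use It\^o's formula instead, as in \cite[Section 4.1]{AFP}. Put $\tilde N(z)=(z,\frac12\beta(z,z))$. By (H4),
\begin{equation}\label{eq:ito}
d\bW^\eps_t=d\bM^\eps_t-\eps\,d\tilde N(Z_t),\qquad\bM^\eps_t=\Big(W_t,\int_0^t\beta(Z_s,dW_s)\Big).
\end{equation}
Stationarity and a union bound over intervals of length $\eps^2$ show that $\eps\sup_{t\le T}|Z_t|^2\to0$ in probability.

Let $S_R$ denote the original coefficient composed with the projection onto $\{|x|\le R+1\}$.

\begin{cor}\label{cor:tight}
Any family of $S_R$-processes $X^\eps$ starting at $x_0$ is tight in $C([0,T],\R^d)$.
If $g_n\to0$ in $\cY$, with supports in $\{|x|\le R+1\}$, then $\sup_t|I^\eps_t(g_n)|\to0$ in probability, uniformly in $\eps$.
\end{cor}

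\begin{proof}
Let $E\subset\Oell\cap\{|x|\le R+1\}$ be a compact set containing the supports.
Apply Lemma~\ref{lem:omega} to the sum of $\rho$ and the common modulus of the $g_n$. Then $\|g_n\|_\infty+[g_n]_\omega\to0$.

By compactness, there are $r_0>0$ and finitely many coefficients $S^i$, each either flat or bounded and Lipschitz in $(t,x)$, with the following property.
On every set $\{s\le t\le s+r_0,\ |x-y|\le r_0\}$, the coefficient $S_R$ agrees with some $S^i$, which can be taken flat if the set meets $E$.

Every $S^i$-process satisfies $\|X_t-X_u\|_4\lesssim\sqrt{t-u}$. In the flat case this is Proposition~\ref{prop:key}.
In the Lipschitz case, integration by parts using \eqref{eq:ito} gives the bound $\sqrt{t-u}+\eps$, and we also have the bound $(t-u)/\eps$.

Fix a deterministic time $s$. By continuation, $X^\eps$ agrees after time $s$ with one of finitely many $S^i$-processes, until it has moved by $r_0$.
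Kolmogorov's criterion therefore gives
\[
\PP\Big\{\sup_{s\le t\le s+h}|X^\eps_t-X^\eps_s|\ge\eta\Big\}\lesssim h^2\eta^{-4},\qquad h,\eta\le r_0,
\]
which implies tightness.
Now divide $[0,T]$ into intervals of length $h$. Outside an event of probability $O(h)$, on each interval the process either avoids $E$ or agrees with an $S^i$-process with $S^i$ flat.
Apply Proposition~\ref{prop:key} and Kolmogorov's criterion on each interval, let $n\to\infty$, and then let $h\to0$.
\end{proof}

\section{Weak convergence}\label{sec:weak}

First, we show that limit points are solutions in the sense of Definition~\ref{def}.
Second, we transform such solutions into It\^o processes.
Third, we identify their drift and their law.

\subsection{Limit points}

We use the following elementary averaging principle.
Let $P^\eps$ be processes in a separable Banach space, with bounded second moments, such that $\int_0^tP^\eps_sds\to0$ in probability for each $t$.
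If $X^\eps$ is tight and $\psi$ is a continuous operator-valued function, then
\begin{equation}\label{eq:av}
\sup_{t\le T}\Big|\int_0^t\psi(s,X^\eps_s)P^\eps_s\,ds\Big|\to0\quad\text{in probability}.
\end{equation}
To see this, freeze $\psi(s,X^\eps_s)$ on the intervals of a fine partition.
By the ergodic theorem, \eqref{eq:av} applies when $P^\eps_s$ is a centred continuous polynomial of $Z_s$.

\begin{prop}\label{prop:lim}
Let $X^\eps$ be $S_R$-processes starting at $x_0$, with drifts $f^\eps$. Then $(X^\eps,\bW^\eps,\int f^\eps)$ is tight.
Every limit point has the form $(X,\bW,\int f)$, where $(X,\bW)$ is a solution with drift $f$ up to $\tau_R$.
\end{prop}

\begin{proof}
By \eqref{eq:ito}, $\bW^\eps-\bM^\eps\to0$ uniformly in probability. Tightness follows from Corollary~\ref{cor:tight} and moment bounds.
The third component is bounded in $L^2(\Omega,W^{1,2})$, so its limit is absolutely continuous.
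The brackets of $\bM^\eps$ are time integrals of polynomials of $Z$, and they converge to $t\bQ$.
By L\'evy's theorem, $\bW$ is a $\bQ$-Wiener process for the filtration generated by the limit.

Let $g\in C^1_c$ be supported in $\{|x|<R+1\}$. Integration by parts using \eqref{eq:ito} gives
\begin{align*}
I^\eps_t(g)={}&\int_0^t\langle g,d\bM^\eps_s\rangle+\sum_j\int_0^t(SN(Z_s))^j\langle\partial_jg,\tilde N(Z_s)\rangle\,ds\\
&-\eps\langle g,\tilde N(Z)\rangle\Big|_0^t+\eps\int_0^t\langle\partial_sg+f^\eps_s\cdot\nabla g,\tilde N(Z_s)\rangle\,ds.
\end{align*}
The second line tends to zero.
Since $\E[N(Z_s)\otimes\tilde N(Z_s)]=\bQ/2$, \eqref{eq:av} allows us to replace the second term by $\int_0^t\cC g\,ds$.
The stochastic integral is approximated by Riemann sums, uniformly in $\eps$.
Thus $I^\eps(g)$ converges to $I(g)$, jointly with the other processes.

Property (a) now follows from Corollary~\ref{cor:tight}.
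For (b), start from the ordinary chain rule for $\varphi(t,X^\eps_t)$. If $\varphi$ is supported in $\Oreg$, then $S^*\nabla\varphi\in C^1_c$ and we pass to the limit directly.
If $\varphi$ is supported in $\Oell$, we first replace $S^*\nabla\varphi$ by a mollification. By Corollary~\ref{cor:tight}, the error is small uniformly in $\eps$.
After stopping at $\tau_R$, a cut-off removes the restriction to supports in $\{|x|<R+1\}$.
\end{proof}

\subsection{A change of variables}

Let $J\times B\subset\Oell$ be a compact cylinder, with $B$ a ball, near which the coefficient agrees with a flat one. We also denote the flat coefficient by $S$.
Let $P_s$ be the heat semigroup generated by $\frac12a_0:\nabla^2$.

\begin{lem}\label{lem:chart}
Let $J=[t_0,t_1]$ have length $\theta\le\theta_0$, and let $b$ be a bounded Borel vector field.
There is $\Phi(t,x)=x+u(t,x)$ on $J\times\R^d$, with $u$ and $\nabla u$ continuous and $u(t_1,\cdot)=0$, such that:

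(i) $[\nabla u]_\omega\lesssim1$, $\|\nabla u\|_\infty\lesssim\omega(\sqrt\theta)$ and $\|u\|_\infty\lesssim\sqrt\theta\,\omega(\sqrt\theta)$. In particular, $\|\nabla u\|_\infty\le1/2$.

(ii) For $0<s\le1$, $v=P_su$ satisfies $|\partial_tv+\frac12a:\nabla^2v|\lesssim1+\|\nabla P_sS\|_\infty$ almost everywhere.

(iii) Let $(X,\bW)$ be a solution with bounded drift $f$. Between stopping times during which $(t,X_t)$ stays in $J\times B$, it spends zero time in any given Lebesgue null set, and
\begin{equation}\label{eq:chart}
d\Phi(t,X_t)=\nabla\Phi(t,X_t)\big((f_t-b(t,X_t))\,dt+S(t,X_t)\,d\bW_t\big).
\end{equation}
\end{lem}

\begin{proof}
We have $\|P_sg-g\|_\infty\lesssim[g]_\omega\omega(\sqrt s)$ and $\|\nabla^kP_sg\|_\infty\lesssim[g]_\omega s^{-k/2}\omega(\sqrt s)$ for $k\ge1$.
For bounded continuous $\phi$ and $g\in C^1_b$,
\[
P_s(\phi\,\partial_jg)-P_s\phi\,\partial_jP_sg=\int_0^sP_{s-r}\big(\nabla P_r\phi\cdot a_0\nabla\partial_jP_rg\big)dr.
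\]
Since $\int_0^1\omega(\sqrt r)^2r^{-3/2}dr<\infty$ by \eqref{Y}, and $\omega(\sqrt s)^2\lesssim\sqrt s$, we deduce
\begin{equation}\label{eq:comm}
\|P_s(\phi\,\partial_jg)-\phi\,\partial_jP_sg\|_\infty\lesssim[\phi]_\omega[g]_\omega,\qquad s\le1.
\end{equation}

Let $S_n$ be mollifications of $S$ in space, and let $b_n$ be mollifications of $b$ in space and time. Solve, componentwise,
\begin{equation}\label{eq:pde}
\partial_t\Phi_n+\cC(S_n^*\nabla\Phi_n)+b_n\cdot\nabla\Phi_n=0,\qquad\Phi_n(t_1,x)=x.
\end{equation}
For small $\kappa$ this equation is uniformly parabolic, with bounded continuous coefficients that are H\"older in $x$.
By Schauder theory \cite{KP}, $u_n=\Phi_n-x$ exists and is bounded and continuous, together with $\partial_tu_n,\nabla u_n,\nabla^2u_n$.
Apply \eqref{eq:comm} to the factor $S$ in $\cC$, and then to both terms of $\partial_j(S_n^*\nabla\Phi_n)$. This gives
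\begin{equation}\label{eq:para}
\big\|P_s\cC(S_n^*\nabla\Phi_n)-\tfrac12S\bQ S_n^*:\nabla^2P_su_n\big\|_\infty\lesssim(1+\|\nabla P_sS\|_\infty)\|\nabla\Phi_n\|_\infty+[\nabla u_n]_\omega.
\end{equation}

Write \eqref{eq:pde} as $\partial_tu_n+\frac12a_0:\nabla^2u_n=-h_n$, and put $M=[\nabla u_n]_\omega+\|\nabla u_n\|_\infty/\omega(\sqrt\theta)$, which is finite.
By \eqref{eq:para} and $\sqrt s/\omega(\sqrt s)\lesssim s^{1/8}$,
\[
\|P_sh_n\|_\infty\lesssim M'\,\frac{\omega(\sqrt s)}{\sqrt s}\quad\text{for }s\le\theta,\qquad M'=1+(\kappa+\theta^{1/8})M.
\]
Each derivative of $P_sh_n$ costs a further factor $s^{-1/2}$. We insert these bounds in $u_n(t)=\int_t^{t_1}P_{r-t}h_n(r)\,dr$, and use
\[
\int_0^\infty\min\{1,r/\sqrt s\}\,\omega(\sqrt s)\,\frac{ds}s\lesssim\omega(r).
\]
We find $M\lesssim M'$, hence $M\lesssim1$ for small $\kappa,\theta_0$, and (i) holds for $u_n$.
The same formula gives $\|u_n(t)-u_n(t')\|_\infty\lesssim|t-t'|^{1/2}$.
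So, along a subsequence, $u_n$ and $\nabla u_n$ converge locally uniformly. The limit satisfies (i), and (ii) follows from \eqref{eq:pde} and \eqref{eq:para}.

By mollification, property (b) of Definition~\ref{def} extends to $\varphi\in C^{1,2}_c$.
Apply it to $\varphi_n=\chi\Phi^i_n$, where $\chi$ is a cut-off equal to one near $J\times B$, and $\Phi_n$ is extended slightly beyond $J$ by a $C^1$ reflection.
Since $(S-S_n)^*\nabla\varphi_n\to0$ in $\cY$, property (a) lets us replace $I(S^*\nabla\varphi_n)$ by $I(S_n^*\nabla\varphi_n)$, which is given by \eqref{eq:I}.
By \eqref{eq:pde}, the increments of $\Phi_n(t,X_t)$ inside $J\times B$ therefore equal
\[
\int\nabla\Phi_n\big((f-b_n)\,dt+S_n\,d\bW\big)+o(1).
\]
For $b=0$ this proves \eqref{eq:chart}.
Krylov's estimate \cite[Chapter 2]{Kr1} states that, for an It\^o process $\eta$ with bounded coefficients and uniformly elliptic diffusion matrix, $\E\int|g(t,\eta_t)|dt\lesssim\|g\|_{L^{d+1}}$ up to the exit from a bounded cylinder.
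As $\Phi(t,\cdot)$ is bi-Lipschitz, $(t,X_t)$ spends zero time in null sets.
For general $b$ we can now pass to the limit, because $b_n\to b$ boundedly and almost everywhere.
\end{proof}

\subsection{Weak convergence of solutions}\label{ss:weak}

We now prove Theorem~\ref{thm:main}, up to and including part (i).

\emph{Existence.}
Take solutions $X^\eps$, perturbed as in \eqref{eq:negl}, and continue them after $\tau^\eps_{R+1}$ as $S_R$-processes.
Solutions up to $\tau^\eps_{R+1}$ exist: for fixed $\eps$, mollify $F$ and $\sigma$, and take a limit in law jointly with $(Z,W)$, using the Arzel\`a-Ascoli theorem.
Let $(X,\bW,\int f)$ be a limit point given by Proposition~\ref{prop:lim}.
By Skorokhod's representation, \eqref{eq:sol} and \eqref{eq:negl}, $f$ is bounded up to $\tau_R$, and $f_t=F(t,X_t)$ for almost every $t\le\tau_R$ such that $F$ is continuous at $(t,X_t)$.
The discontinuities of $F$ form a null subset of $\Oell$. By Lemma~\ref{lem:chart}(iii), $(X,\bW)$ solves \eqref{eq:red} up to $\tau_R$.

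\emph{Uniqueness.}
Cover $[0,T]\times\{|x|\le R\}$ by the relative interiors of finitely many cylinders, each contained in $\Oreg$ or as in Lemma~\ref{lem:chart}.
In a cylinder of the first kind, a solution satisfies an It\^o equation with Lipschitz coefficients.
In one of the second kind, by \eqref{eq:chart} with $b=0$, $\Phi(t,X_t)$ solves a martingale problem with bounded Borel drift and bounded, continuous, uniformly elliptic diffusion matrix.
Such problems, and their stopped versions, are well posed \cite[Theorems 7.2.1 and 10.1.1]{SV}.
Conditioning at successive exit times from the cylinders determines the law of $X_{\cdot\wedge\tau_R}$.

Next, let $k$ be a deterministic $\cH$-valued step function, and change measure by the stochastic exponential $\mathcal E$ of $\int\langle k,d\bW\rangle$.
In each cylinder this adds a bounded drift depending only on $(t,X_t)$.
The same argument thus determines $\E[\psi(X_{\cdot\wedge\tau_R})\mathcal E]$ for all bounded $\psi$, and these numbers determine the joint law with $\bW$.

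\emph{Convergence.}
By uniqueness, the laws of $(\bar X_{\cdot\wedge\tau_R},\bW)$ are consistent.
In the absence of explosion they converge in total variation, as $R\to\infty$, to the law of a solution on $[0,T]$.
Moreover, $\E\psi(X^\eps,\bW^\eps)\to\E\psi(\bar X,\bW)$ for each bounded continuous $\psi$ which vanishes on paths leaving $\{|x|<R\}$.
Letting $R\to\infty$ proves part (i). \qed

Under the assumptions of Remark~\ref{rmk}(ii), we may take $\Oell=[0,T]\times\R^d$. Then Lemma~\ref{lem:chart} applies on all cylinders of a fixed size, with uniform constants.
By \eqref{eq:chart}, there are $r,\theta>0$ such that, after any stopping time, the conditional probability of moving by $r$ within time $\theta$ is at most $1/2$.
Reaching distance $R$ takes at least $(R-|x_0|)/r-1$ such moves, so $\PP\{\tau_R\le T\}\to0$.

\section{Strong convergence}\label{sec:strong}

First, we prove pathwise uniqueness. The transformed coefficient $\nabla\Phi\,S$ need not have modulus $\rho$, so the criterion of \cite{WY} does not apply to it.
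We instead use a different transformation on each of many short time intervals.
Second, we deduce parts (ii) and (iii) of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:path}
Under (H1)-(H4) and \eqref{O}, two solutions $X,X'$ of \eqref{eq:red} with the same filtration and the same $\bW$ coincide.
\end{prop}

\begin{proof}
The statement is local, and classical in $\Oreg$. So fix a cylinder $J\times B$ as in Lemma~\ref{lem:chart}, with $[S]_\rho<\infty$, and fix $s\in J$.
Let $\zeta$ be the first time after $s$ at which $X$ or $X'$ is outside the interior of $B$, and set $\zeta=s$ if $X_s\ne X'_s$.
It suffices to show that $\Delta_t=|X_t-X'_t|1_{t<\zeta}$ vanishes for $t\ge s$ in $J$.
Multiplying $\rho$ by a constant, we may assume that $l(r):=\rho(r^2)/r^2\ge1$ for $r\le1$.
We claim that there is $c>0$ such that, for $r\le1$ and $s\le t<t'$ in $J$,
\begin{equation}\label{eq:step}
\E\Delta_{t'}\le5(\E\Delta_t+r)\qquad\text{whenever}\quad\theta:=t'-t\le c\,l(r)^{-2}.
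\end{equation}

Apply Lemma~\ref{lem:chart} on $[t,t']$, with $b=F1_B$. Then $\Phi(\cdot,X)$ and $\Phi(\cdot,X')$ are martingales up to $\zeta$, with coefficient $G=\nabla\Phi\,S$.
Put $v=P_{r^4}u$ and $l=l(r)$. We have
\[
\|\nabla u-\nabla v\|_\infty\lesssim\omega(r^2)\lesssim r,\qquad\rho(|x-y|)\lesssim l|x-y|+r,\qquad|\partial_tv+\tfrac12a:\nabla^2v|\lesssim l.
\]
Let $\mathcal M$ be the spatial maximal function of $|\nabla^2v|$ over radii at most $2\sqrt\theta$, and set $m=l+\omega(\sqrt\theta)/\sqrt\theta+\mathcal M$.
For $|x-y|\le\sqrt\theta$ we use $|\nabla v(x)-\nabla v(y)|\lesssim|x-y|(\mathcal M(x)+\mathcal M(y))$, and otherwise we use the bound on $\|\nabla v\|_\infty$. At each time, this gives
\begin{equation}\label{eq:Gm}
|G(x)-G(y)|\lesssim(m(x)+m(y))(|x-y|+r).
\end{equation}

Let $q=2(d+1)$, and let $|\!|\!|\cdot|\!|\!|$ be the supremum over $x$ of the $L^q$ norms on $[t,t']\times B_{\sqrt\theta}(x)$, taken with normalized measure.
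Since $v(t',\cdot)=0$ and $a$ is close to $a_0$, the local $W^{1,2}_q$ estimate \cite[Chapter 5]{Kr2} gives
\[
|\!|\!|\nabla^2v|\!|\!|\lesssim\|\partial_tv+\tfrac12a:\nabla^2v\|_\infty+\theta^{-1}\|v\|_\infty\lesssim l+\omega(\sqrt\theta)/\sqrt\theta.
\]
By the maximal inequality, $\theta|\!|\!|m|\!|\!|^2\lesssim\theta l^2+\omega(\sqrt\theta)^2\lesssim\sqrt c$.
Apply Krylov's estimate, rescaled, to $\Phi(\cdot,X)$ between successive displacements of size $\sqrt\theta$. The expected number of these is bounded, so
\[
\E\Big[\int_{t''}^{t'}m(y,X_y)^21_{y<\zeta}\,dy\,\Big|\,\cF_{t''}\Big]\lesssim\theta|\!|\!|m|\!|\!|^2\lesssim\sqrt c,\qquad t\le t''\le t',
\]
and likewise for $X'$.

Let $\Gamma=|\Phi(\cdot,X)-\Phi(\cdot,X')|^2+r^2$ and $A=C\int_t^\cdot(m(X)^2+m(X')^2)$, both stopped at $\zeta$.
On $\{t<\zeta\}$, \eqref{eq:Gm} and It\^o's formula show that $e^{-A}\Gamma$ is a supermartingale, for a suitable $C$.
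For small $c$, the conditional expectations of the increments of $A$ are at most $1/2$. Khasminskii's lemma then gives $\E[e^{A_{t'}}\mid\cF_t]\le2$.
By the Cauchy-Schwarz inequality, $\E[\Gamma_{t'}^{1/2}\mid\cF_t]\le(2\Gamma_t)^{1/2}$. Since $\|\nabla u\|_\infty\le1/2$, this proves \eqref{eq:step}.

Finally, let $r_n=10^{-n}$. By \eqref{eq:step}, $\E\Delta$ needs time at least $c\,l(r_n)^{-2}$ to pass from at most $r_n$ to above $r_{n-1}$.
Condition \eqref{O} says that $\sum_nl(r_n)^{-2}=\infty$. As $\Delta_s=0$, we get $\E\Delta_t\le r_n$ for every $n$ and every $t\ge s$ in $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $\Sigma=0$, so that $\bW=(W,0)$.
Following Yamada and Watanabe, take two copies of $\bar X$ which are conditionally independent given $W$.
They are solutions for a common filtration, so they coincide by Proposition~\ref{prop:path}. Thus $\bar X=\Psi(W)$.
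By part (i) and \eqref{eq:ito}, $(X^\eps,W)$ converges in law to $(\Psi(W),W)$.
Approximating $\Psi$ in probability by continuous maps gives \eqref{eq:strong}.

Conversely, \eqref{eq:strong} and part (i) imply $\bar X=\Psi(W)$.
Let $\zeta>0$ be the exit time from a cylinder around $(0,x_0)$, of either kind used in Section~\ref{ss:weak}.
Solving the It\^o equation in that cylinder for $dU$ shows that $U_\zeta$ is a function of $(\bar X,W)$, hence of $W$.
But, given $W$, the variable $U_\zeta$ is Gaussian with covariance $\zeta\Sigma$. Therefore $\Sigma=0$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}.
Normalizing coordinates of $W$ gives independent standard Brownian motions $B^m$. We write $B^{\eps,m}$ for the corresponding coordinates of $\int Y^\eps$.

\subsection{Failure of weak convergence}

Let $c_j=\min\{1,2^{j/2}\rho(2^{-j})\}$ for $j\ge0$. Since \eqref{Y} fails, $\sum c_j^2=\infty$.
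Call $j$ \emph{good} if $c_i\le2^{|i-j|/4}c_j$ for all $i$.
For each $i$, any $j$ maximizing $2^{-|i-j|/4}c_j$ is good and satisfies $c_i\le2^{-|i-j|/4}c_j$.
Hence the sum of $c_j^2$ over good indices diverges too.

For a set $A$ of good indices, define real functions $\phi,\psi$ by
\[
\phi(x)+\mathrm i\psi(x)=\sum_{j\in A}\alpha_je^{\mathrm i2^jx},\qquad\alpha_j=\tfrac182^{-j/2}c_j.
\]
Both are bounded by $1/2$.
By goodness, $\sum_{2^j\le1/r}\alpha_j2^jr$ is bounded by a multiple of its last term, and $\sum_{2^j>1/r}\alpha_j$ by a multiple of its first term.
Both these terms are at most $\rho(r)$, so $[\phi]_\rho+[\psi]_\rho<\infty$. Consider the uniformly elliptic system
\[
dX^1=\sqrt{1-\phi(X^1)^2}\,dB^{\eps,1}+\phi(X^1)\,dB^{\eps,2},\qquad dX^2=(1+\psi(X^1))\,dB^{\eps,2},\qquad dX^i=dB^{\eps,i}\quad(i\ge3).
\]

If $A$ is finite, the coefficients are smooth and Theorem~\ref{thm:main} applies.
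In the limit, $\bar X^1$ is a Brownian motion, and the It\^o drift of $\bar X^2$ is $\frac12(\phi\psi')(\bar X^1)$.
Expanding the product, and using $|2^i-2^j|\ge2^{j-1}$ for $i\ne j$, gives
\[
\phi\psi'=m_A+\chi'',\qquad m_A=\frac1{128}\sum_{j\in A}c_j^2,\qquad|\chi|,|\chi'|\le1.
\]
By It\^o's formula for $\chi(\bar X^1)$, we get $\|\bar X^2_T-m_AT/2\|_2\le C$, with $C$ independent of $A$.

We now choose finite sets $A_1\subset A_2\subset\dots$, numbers $\eps_n\downarrow0$ and integers $j_n\uparrow\infty$, inductively.
Obtain $A_n$ by adding to $A_{n-1}$ so many good indices above $j_{n-1}$ that $\PP\{\bar X^2_T>n+1\}>1-1/n$.
Choose $\eps_n$ so that the same holds for $X^{\eps_n}$, with the coefficient given by $A_n$.
This coefficient is Lipschitz, and adding indices above $j_n$ changes it uniformly by $O(2^{-j_n/2})$.
By Gronwall's lemma, we can choose $j_n$ so that any such addition changes any solution at $\eps_n$ by less than one, with probability at least $1-1/n$.
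For $A=\bigcup A_n$, every solution satisfies $\PP\{X^{\eps_n,2}_T>n\}\ge1-2/n$. This proves part (i). \qed

\subsection{Failure of strong convergence}

Now $l_j=2^j\rho(2^{-j})$ is non-decreasing, and $\sum l_j^{-2}<\infty$.
Put $j_0=0$, let $j_k$ be the least $j\ge j_{k-1}+6$ with $l_j\ge2^k$, and let $\lambda_k=2^{j_k}$.
Define $\rho_1(r)=2^kr$ for $\lambda_{k+1}^{-1}<r\le\lambda_k^{-1}$, $k\ge1$. Then $\rho_1(r)\le\min\{\rho(r),r^{5/6}\}$, and
\[
\int_0^{1/\lambda_1}\frac{r\,dr}{\rho_1(r)^2}\le\sum_k4^{-k}(j_{k+1}-j_k)\le6\sum_k4^{-k}+4\sum_jl_j^{-2}<\infty.
\]
Consider the curve
\[
\gamma(s)=\Big(\sum_{k\ge1\text{ odd}}2^k\lambda_k^{-1}e^{\mathrm i\lambda_ks},\ \sum_{k\ge2\text{ even}}2^k\lambda_k^{-1}e^{\mathrm i\lambda_ks}\Big)\in\mathbb C^2.
\]
For $r=|s-s'|\in(\lambda_{k+1}^{-1},\lambda_k^{-1}]$, the $k$th term has increment at least $0.9\cdot2^kr$.
The earlier and later terms of the same parity contribute at most $2^kr/3$ and $2^kr/7$, and all terms together contribute $O(2^kr)$.
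Hence $|\gamma(s)-\gamma(s')|\asymp\rho_1(r)$.

Complete $d^{-1/2}(\gamma(x_1),\dots,\gamma(x_d))$ to a unit vector $\phi(x)\in\R^{4d+1}$ by adding a positive coordinate.
Then $|\phi(x)-\phi(y)|\asymp\rho_1(|x-y|)$ for small $|x-y|$.
Group the $B^m$ into independent $\R^{4d+1}$-valued Brownian motions $B^{(i)}$, and define $\sigma$ by
\[
(\sigma(x)\,dW)^i=\phi(x)\cdot dB^{(i)},\qquad i=1,\dots,d.
\]
Then $a=\mathrm{Id}$, $[\sigma]_\rho<\infty$ and $\sigma\in C^{5/6}$, so $X^\eps$ converges in law by Theorem~\ref{thm:main}.

Let $\phi_n$ be the mollification of $\phi$ at scale $1/n$, normalized to unit length.
The correction $\cC$ of the corresponding $i$th row is $\frac12\phi\cdot\partial_i\phi_n=\frac12(\phi-\phi_n)\cdot\partial_i\phi_n=O(n^{-2/3})$.
Therefore $\bar X$ solves the It\^o equation $dX=\sigma(X)dW$.
By the change of measure in Section~\ref{ss:weak}, all solutions of this equation from $x_0$ have the same joint law with $W$.
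So, if \eqref{eq:strong} held, each of them would equal $\Psi(W)$. We show that this is impossible.

Take a weak solution $(X,X')$ of two copies of the It\^o equation, with the same $W$, starting at $x_0$ and $x'\ne x_0$.
The difference $X-X'$ is a $d$-dimensional Brownian motion run at speed $|\phi(X)-\phi(X')|^2$, and it never vanishes.
Let $\zeta$ be the first time when $|X-X'|=r_0$.
The spherical averages of the Green function are at most $Cr^{2-d}$, whatever the starting point. Hence, for $|x'-x_0|<r_0$,
\[
\E[\zeta\wedge T]\le C\int_0^{r_0}\frac{r\,dr}{\rho_1(r)^2}\le\frac T2,
\]
if $r_0$ is small. Thus $\PP\{\sup_{t\le T}|X_t-X'_t|\ge r_0\}\ge1/2$.
Let $x'\to x_0$ and take a limit in law. We obtain two solutions from $x_0$, with the same $W$, which differ with probability at least $1/2$. This proves part (ii). \qed

\section{Application to climate models}\label{sec:clim}

We finally let the resolved variables act on the unresolved ones. Replace \eqref{eq:Y} by
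\begin{equation}\label{eq:Yc}
\frac{dY^\eps_t}{dt}=\eps^{-2}\big(f^2_{t/\eps}+g(X^\eps_t)\big)+\eps^{-1}K(X^\eps_t)Y^\eps_t-\eps^{-2}Y^\eps_t+\eps^{-2}\dot W_t,\qquad Y^\eps_0=\eps^{-1}Z_0,
\end{equation}
where $Z$ is still the stationary process of Section~\ref{sec:not}. We assume:
\begin{itemize}
\item[(\textbf{C1})] $g:\R^d\to H$ and $K:\R^d\to\mathcal L(H,H)$ are locally Lipschitz;
\item[(\textbf{C2})] $f^2:[0,\infty)\to H$ is deterministic, bounded and measurable, and $s^{-1}\int_0^sf^2_r\,dr\to\bar f$ as $s\to\infty$.
\end{itemize}

\begin{thm}\label{thm:clim}
Assume (H1)-(H4), (C1) and (C2). Then Theorem~\ref{thm:main} holds for the solutions of \eqref{eq:X}, \eqref{eq:Yc}, with $F$ in \eqref{eq:red} replaced by
\[
\hat F(t,x)=F(t,x)+\sigma(t,x)\big(\bar f+g(x)\big)+\frac12\sum_mq_m\,\beta\big(\mathbf f_m,K(x)\mathbf f_m\big).
\]
\end{thm}

\begin{proof}
As in \cite{AFP,DP}, we split off the Ornstein-Uhlenbeck part, writing $Y^\eps=\eps^{-1}Z+V$. Then $V_0=0$ and
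\[
\eps^2\dot V_t=-V_t+\Theta_t,\qquad\Theta_t=f^2_{t/\eps}+g(X^\eps_t)+K(X^\eps_t)(Z_t+\eps V_t).
\]
The process $X^\eps$ satisfies \eqref{eq:sol} for $\hat F$, with the extra drift
\[
e^\eps=\sigma\,(V-\bar f-g)+\Big(2\beta(Z,V)-\frac12\sum_mq_m\beta(\mathbf f_m,K\mathbf f_m)\Big)+\eps\beta(V,V).
\]
It remains to check \eqref{eq:negl}. All processes below are stopped at $\tau^\eps_R$. For small $\eps$, Gronwall's lemma gives
\[
|V_t|\lesssim\int_0^t\eps^{-2}e^{-(t-s)/(2\eps^2)}(1+|Z_s|)\,ds.
\]
This proves the moment bounds. By Corollary~\ref{cor:tight}, the stopped processes $X^\eps$ are tight, so \eqref{eq:av} is available.

Integrating the equation for $V$, and using (C2) and \eqref{eq:av}, gives $\int(V-\bar f-g)\,ds\to0$. Another use of \eqref{eq:av} handles the first term of $e^\eps$.
For the second term, It\^o's formula gives
\[
2\beta(Z,V)\,dt=\beta(Z,\Theta)\,dt+\eps\beta(dW,V)-\eps^2d\beta(Z,V).
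\]
The integrals of the last two terms tend to zero, and $\int\beta(Z_s,f^2_{s/\eps})\,ds$, before stopping, has variance $O(\eps^2)$.
By \eqref{eq:av}, $\beta(Z,g)$ averages to zero and $\beta(Z,KZ)$ averages to $\frac12\sum_mq_m\beta(\mathbf f_m,K\mathbf f_m)$.
The remaining terms carry a factor $\eps$.
\end{proof}

\begin{rmk}
In the notation of \cite{AFP}, the quadratic climate equations correspond to $\beta=B^1_{22}$ and
\[
F=F^1_t+A^1_1x+B^1_{11}(x,x),\quad\sigma=A^1_2+B^1_{12}(x,\cdot),\quad g=A^2_1x+B^2_{11}(x,x),\quad K=A^2_2+B^2_{12}(x,\cdot).
\]
The terms $f^2$, $A^2_2$ and $B^2_{12}$ are omitted in \cite[Theorem 5.3]{AFP}.
Couplings of this kind are treated in \cite{MTV} in finite dimensions, and in \cite{DP} for fluid equations without the term $\beta$.

Assume the symmetries of \cite{AFP}: $A^2_1=(A^1_2)^*$, $\langle B^1_{11}(x',x),x\rangle=0$ and $\langle B^1_{12}(x',y),x\rangle=-\langle B^2_{11}(x',x),y\rangle$.
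Then $\langle\sigma(x)g(x),x\rangle=|A^2_1x|^2-|B^2_{11}(x,x)|^2$, and so $\langle\hat F(t,x),x\rangle\lesssim1+|x|^2$.
Since $\sigma$ and the Stratonovich correction are affine, the reduced equation does not explode.
Theorem~\ref{thm:clim} therefore applies to the complete system.
\end{rmk}

\end{document}
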